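\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathcal{P}_{\mu_0}(\R^d)}
\newcommand{\gradw}{\nabla_W}
\newcommand{\law}{\operatorname{law}}
\newcommand{\dist}{\mathsf{d}}

\begin{document}

\title{\sc A short proof of the contraction inequality for the proximal map
in the 2-Wasserstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen and Craig showed that the proximal map $\mu\mapsto\mu_\tau$ of a functional
convex along generalized geodesics decreases the squared 2-Wasserstein distance,
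once that distance is corrected by the squared slopes. We prove their inequality
directly from the definitions, for every convexity parameter $\lambda$ and with all
of its remainder terms. The idea is that the cross distance
$\frac12[W_2^2(\mu,\nu_\tau)+W_2^2(\mu_\tau,\nu)]$ lies between the corrected
distances before and after the step. Each of the two comparisons is the average of a
single estimate with its mirror image. They also give the optimal factor
$(1+\lambda\tau)^{-2}$ per step, with no error term and no Gronwall argument.
\end{abstract}

\medskip
\centerline{Key Words: Wasserstein metric, proximal map, generalized geodesics, metric slope.}

\section{Introduction}

Let $E$ be a functional on a metric space with distance $\dist$, and let $\tau>0$.
One step of the implicit Euler scheme for the gradient flow of $E$ moves a point $y$
to a minimizer $y_\tau$ of
\[ x\mapsto \frac{1}{2\tau}\dist^2(y,x)+E(x). \]
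The minimum value is the \emph{Moreau-Yosida regularization} $E_\tau(y)$, and
$y\mapsto y_\tau$ is the \emph{proximal map}. For a proper, lower semicontinuous,
convex functional on a Hilbert space, the proximal map is nonexpansive and $E_\tau$ is
convex \cite{M}. Both facts rest on the convexity of the squared norm.

We work with the 2-Wasserstein distance $W_2$ on the space $\Pm$ of Borel probability
measures at finite distance from a fixed measure $\mu_0$. Here the squared distance is
not geodesically convex when $d\geq2$, and the standard substitute is the convexity
along generalized geodesics of Ambrosio, Gigli, and Savar\'e \cite{AGS}.
\emph{Throughout, $E:\Pm\to\R\cup\{\infty\}$ is proper, coercive, lower semicontinuous,
and $\lambda$-convex along generalized geodesics for some $\lambda\in\R$, and $\tau>0$
satisfies}
\[ k:=1+\lambda\tau>0 . \]
These terms are defined in Section~\ref{geosec}, and Proposition~\ref{exist} shows
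that every $\mu$ has a unique proximal point $\mu_\tau$. The \emph{slope} of $E$ at a
point of $D(E):=\{E<\infty\}$ is
\[ |\gradw E(\mu)|:=\limsup_{\rho\to\mu}\frac{(E(\mu)-E(\rho))^+}{W_2(\mu,\rho)}, \]
and it is $\infty$ outside $D(E)$. We write
\[ s(\mu):=\tau|\gradw E(\mu)|,\qquad
\Lambda_\tau(\mu,\nu):=W_2^2(\mu,\nu)+\tfrac12 s(\mu)^2+\tfrac12 s(\nu)^2 . \]

Our aim is a short, self-contained proof of the following result of Carlen and Craig
\cite[Theorem 1.3]{CC}. The proof also covers the version they state for abstract
metric spaces (Remark~\ref{metric}).

\begin{thm}[Contraction inequality]\label{main}
For all $\mu,\nu\in\Pm$,
\begin{align}
\Lambda_\tau(\mu_\tau,\nu_\tau)-\Lambda_\tau(\mu,\nu)
&\leq-\tfrac12\big(s(\mu)-W_2(\mu,\mu_\tau)\big)^2
     -\tfrac12\big(s(\nu)-W_2(\nu,\nu_\tau)\big)^2\nonumber\\
&\quad-\tfrac{\lambda\tau}{2}\big[2W_2^2(\mu_\tau,\nu_\tau)+W_2^2(\mu,\nu_\tau)
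     +W_2^2(\mu_\tau,\nu)\nonumber\\
&\qquad\qquad+W_2^2(\mu,\mu_\tau)+W_2^2(\nu,\nu_\tau)\big]. \label{contr}
\end{align}
In particular, $\Lambda_\tau(\mu_\tau,\nu_\tau)\leq\Lambda_\tau(\mu,\nu)$ when
$\lambda\geq0$.
\end{thm}

Instead of estimating the change in $\Lambda_\tau$, we compare each of its two values
with the \emph{cross distance}
\[ M_\tau(\mu,\nu):=\tfrac12\big[W_2^2(\mu,\nu_\tau)+W_2^2(\mu_\tau,\nu)\big], \]
in which only one of the two measures has moved. For $\lambda\geq0$ the outcome is
\[ \Lambda_\tau(\mu_\tau,\nu_\tau)\ \leq\ M_\tau(\mu,\nu)\ \leq\ \Lambda_\tau(\mu,\nu). \]
For general $\lambda$, the long inequality (\ref{contr}) is exactly the sum of the
following two short ones.

\begin{thm}[Comparison with the cross distance]\label{cross}
For all $\mu,\nu\in\Pm$,
\begin{equation}\label{after}
\Lambda_\tau(\mu_\tau,\nu_\tau)+\lambda\tau W_2^2(\mu_\tau,\nu_\tau)\leq M_\tau(\mu,\nu).
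\end{equation}
If $s(\mu)$ and $s(\nu)$ are finite, then also
\begin{equation}\label{before}
(1+\lambda\tau)M_\tau(\mu,\nu)\leq\Lambda_\tau(\mu,\nu)-R(\mu)-R(\nu),
\end{equation}
where $R(\mu):=\frac12\big(s(\mu)-W_2(\mu,\mu_\tau)\big)^2
+\frac{\lambda\tau}{2}W_2^2(\mu,\mu_\tau)$.
\end{thm}

Keeping the two halves apart also shortens the passage to rates of convergence. For
$0<\lambda\tau\leq1$, Carlen and Craig combine (\ref{contr}) with further triangle
inequalities and a discrete Gronwall lemma, and obtain geometric decay up to an error
of order $\tau$ \cite[Corollary 1.6 and Lemma 1.7]{CC}. Theorem~\ref{cross} gives the
rate at once, without the error or the restriction on $\tau$.

\begin{cl}[Optimal rate]\label{rate}
Let $\Lambda^*_\tau(\mu,\nu):=W_2^2(\mu,\nu)+\frac{1}{2k}\big[s(\mu)^2+s(\nu)^2\big]$.
For all $\mu,\nu\in\Pm$,
\begin{equation}\label{sandwich}
k\,\Lambda^*_\tau(\mu_\tau,\nu_\tau)\leq M_\tau(\mu,\nu)\leq k^{-1}\Lambda^*_\tau(\mu,\nu).
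\end{equation}
Consequently, one step of the proximal map multiplies each of $\Lambda^*_\tau$ and
$M_\tau$ by at most $k^{-2}$. If $\lambda\geq0$, then also
\begin{equation}\label{geom}
\Lambda_\tau(\mu_\tau,\nu_\tau)\leq(1+\lambda\tau)^{-2}\Lambda_\tau(\mu,\nu).
\end{equation}
\end{cl}

The other principal result of \cite{CC} is a convexity inequality for $E_\tau$. We
include it for completeness, in a form that allows any $\lambda$ and any starting
point. The competitor in the proof is the one chosen in \cite{CC}.

\begin{thm}[Convexity inequality for $E_\tau$]\label{convex}
Let $\sigma\in D(E)$ and $\mu\in\Pm$. There is a geodesic $(\mu_t)_{t\in[0,1]}$ from
$\sigma$ to $\mu$ along which
\begin{equation}\label{conv}
E_\tau(\mu_t)\leq(1-t)E(\sigma)+tE_\tau(\mu)-t(1-t)\frac{\lambda}{2k}W_2^2(\sigma,\mu).
\end{equation}
\end{thm}

\noindent If $\sigma$ minimizes $E$, then $E(\sigma)=E_\tau(\sigma)$, and (\ref{conv})
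becomes \cite[Theorem 1.1]{CC}.

\begin{remark}[Earlier proofs]
The proof of Theorem~\ref{main} in \cite{CC} imports three results from \cite{AGS}: a
discrete variational inequality, a slope estimate, and a tangent line inequality
obtained from the Wasserstein subdifferential calculus. It chains variational
inequalities with different base points. This leaves energy differences, which are then
estimated together with the four slopes. Craig \cite[Theorem 2.1]{C} uses the same chain
for an asymmetric estimate without the remainder terms of (\ref{contr}). The chain goes
back to \cite[Lemma 4.2.4]{AGS}.

We use the same instances of the variational inequality, but group them so that no
chain is needed. Each half of Theorem~\ref{cross} comes from one estimate at one base
point, in which the energy appears only as an antisymmetric difference and so cancels
on symmetrizing. The three estimates we need (Lemma~\ref{three}) are due to Ambrosio,
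Gigli, and Savar\'e \cite[Theorem 4.1.2, Lemma 3.1.3, Theorem 2.4.9]{AGS}. We prove them
by the standard metric arguments, which take a few lines and require no
subdifferentials.
\end{remark}

\begin{remark}[Related inequalities]
For $\lambda=0$, and with $W_2(\mu,\mu_\tau)$ and $W_2(\nu,\nu_\tau)$ in place of
$s(\mu_\tau)$ and $s(\nu_\tau)$, inequality (\ref{after}) is familiar from fixed point
theory. It is property $(P_2)$ of \cite{ALN}, called the firmly metrically nonspreading
property in \cite{K}. In a CAT(0) space it combines with the quadrilateral inequality to
give nonexpansiveness. That inequality fails for $W_2$, and (\ref{before}) takes its
place. We have not found Theorem~\ref{cross} or Corollary~\ref{rate} stated in the
literature. Neither asserts that the proximal map is nonexpansive for $W_2$ itself; for
recent work on that question see \cite{DFN,HZ}.
\end{remark}

\section{Generalized Geodesics and Proximal Points}

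\subsection{The Chord Inequality}\label{geosec}

We describe transport plans by random vectors and write $\|\cdot\|$ for the $L^2$ norm.
Thus $W_2(\mu,\nu)$ is the minimum of $\|X-Y\|$ over pairs with laws $\mu$ and $\nu$. For
an optimal pair, $t\mapsto\law((1-t)X+tY)$ is a geodesic. The measures need not have
second moments, since we only take norms of differences.

The functional $E$ is \emph{proper} if $D(E)\neq\emptyset$, and \emph{coercive} if
$E_{\tau_0}(\mu_0)>-\infty$ for some $\tau_0>0$. Lower semicontinuity refers to $W_2$.
Finally, $E$ is \emph{$\lambda$-convex along generalized geodesics} if, for any
$\omega,\rho,\sigma\in\Pm$, there are random vectors $X,Y,Z$ with these respective laws
such that $(X,Y)$ and $(X,Z)$ are optimal and the curve $\gamma_t:=\law((1-t)Y+tZ)$
satisfies
\begin{equation}\label{cagg}
E(\gamma_t)\leq(1-t)E(\rho)+tE(\sigma)-t(1-t)\frac{\lambda}{2}\|Y-Z\|^2,
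\qquad 0\leq t\leq1 .
\end{equation}
We call $\omega$ the \emph{base} of the curve. The proximal point $\omega_\tau$ minimizes
\[ \Phi_\omega(\rho):=W_2^2(\omega,\rho)+2\tau E(\rho). \]

\begin{lm}[Chord inequality]\label{chordlem}
Let $\omega\in\Pm$, let $\rho,\sigma\in D(E)$, and let $\gamma_t$ be as above. For
$0<t\leq1$,
\begin{equation}\label{chord}
\Phi_\omega(\rho)-\Phi_\omega(\sigma)+(1-t)\,k\,W_2^2(\rho,\sigma)
\leq\frac{\Phi_\omega(\rho)-\Phi_\omega(\gamma_t)}{t}.
\end{equation}
If $\rho=\omega$, then moreover $W_2(\omega,\gamma_t)\leq tW_2(\omega,\sigma)$.
\end{lm}

\begin{proof}
Expanding the square,
\begin{align*}
W_2^2(\omega,\gamma_t)&\leq\|(1-t)(X-Y)+t(X-Z)\|^2\\
&=(1-t)W_2^2(\omega,\rho)+tW_2^2(\omega,\sigma)-t(1-t)\|Y-Z\|^2 .
\end{align*}
Add $2\tau$ times (\ref{cagg}), use $k\|Y-Z\|^2\geq kW_2^2(\rho,\sigma)$, and rearrange
to get (\ref{chord}). If $\rho=\omega$, then $X=Y$ almost surely, and the first line
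gives the last assertion.
\end{proof}

\subsection{Three Estimates at a Proximal Point}

The first estimate says that $\Phi_\omega$ grows quadratically away from its minimizer.
The other two bound the minimum from below, in terms of the new point and of the old
point.

\begin{lm}\label{three}
Let $\omega_\tau$ minimize $\Phi_\omega$, and put $a:=W_2(\omega,\omega_\tau)$. Then
\begin{align}
\Phi_\omega(\sigma)&\geq\Phi_\omega(\omega_\tau)+kW_2^2(\omega_\tau,\sigma)
   &&\text{for all }\sigma\in D(E),\label{growth}\\
\Phi_\omega(\omega_\tau)&\geq2\tau E(\omega_\tau)+s(\omega_\tau)^2,\label{new}\\
\Phi_\omega(\omega_\tau)&\geq2\tau E(\omega)-2s(\omega)a+ka^2
   &&\text{if }s(\omega)<\infty.\label{old}
\end{align}
\end{lm}

\begin{proof}
Take $\rho=\omega_\tau$ in (\ref{chord}). The right side is at most $0$, and letting
$t\to0$ gives (\ref{growth}).

For any $\rho$, minimality and the triangle inequality give
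\[ 2\tau[E(\omega_\tau)-E(\rho)]\leq W_2^2(\omega,\rho)-a^2
\leq W_2(\omega_\tau,\rho)\,[2a+W_2(\omega_\tau,\rho)] . \]
Hence $s(\omega_\tau)\leq a$, which is (\ref{new}).

Take $\rho=\omega$ and $\sigma=\omega_\tau$ in (\ref{chord}). The right side is at most
$2\tau[E(\omega)-E(\gamma_t)]/t$. Since $W_2(\omega,\gamma_t)\leq ta$, its upper limit as
$t\to0$ is at most $2s(\omega)a$, by the definition of the slope. This is (\ref{old}).
\end{proof}

\subsection{Existence of the Proximal Point}

The next fact is standard (see \cite[Theorem 4.1.2(i)]{AGS} and \cite{DFN}) and serves
only to give $\mu_\tau$ a meaning. Coercivity and lower semicontinuity are used nowhere
else.

\begin{prop}\label{exist}
For each $\omega\in\Pm$, the function $\Phi_\omega$ has exactly one minimizer.
\end{prop}

\begin{proof}
Fix $\rho\in D(E)$. Given $\sigma\in D(E)$, put $\delta:=W_2(\rho,\sigma)$ and
$t:=1/(2+\delta)$. Then
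\[ W_2(\omega,\gamma_t)\leq(1-t)W_2(\omega,\rho)+tW_2(\omega,\sigma)\leq W_2(\omega,\rho)+1 . \]
By coercivity, $E$ is bounded below on bounded sets, so
$\Phi_\omega(\rho)-\Phi_\omega(\gamma_t)\leq C$ with $C$ independent of $\sigma$. Now
(\ref{chord}) gives
$\Phi_\omega(\sigma)\geq\Phi_\omega(\rho)+\frac k2\delta^2-C(2+\delta)$, so
$m:=\inf\Phi_\omega$ is finite. Taking $t=1/2$ in (\ref{chord}), we find
\[ \tfrac k2W_2^2(\rho,\sigma)\leq\Phi_\omega(\rho)+\Phi_\omega(\sigma)-2m
\qquad\text{for all }\rho,\sigma\in D(E). \]
Thus there is at most one minimizer, and minimizing sequences are Cauchy. Choose one with
$\sum_nW_2(\rho_n,\rho_{n+1})<\infty$. Gluing optimal plans gives random vectors $X_n$
with laws $\rho_n$ and $\sum_n\|X_{n+1}-X_n\|<\infty$. Then $X_n-X_1$ has a limit $U$ in
$L^2$, and $\rho_n\to\law(X_1+U)$. By lower semicontinuity, this limit is a minimizer.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{cross}, and \ref{convex} and Corollary \ref{rate}}

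\begin{proof}[Proof of Theorem~\ref{cross}]
Take $\omega=\mu$ in Lemma~\ref{three}. Inequality (\ref{growth}) with $\sigma=\nu_\tau$,
followed by (\ref{new}), gives
\[ kW_2^2(\mu_\tau,\nu_\tau)+s(\mu_\tau)^2
\leq W_2^2(\mu,\nu_\tau)+2\tau[E(\nu_\tau)-E(\mu_\tau)] . \]
Inequality (\ref{growth}) with $\sigma=\nu$, followed by (\ref{old}) and the identity
$2s(\mu)a-ka^2=s(\mu)^2-2R(\mu)$, gives
\[ kW_2^2(\mu_\tau,\nu)\leq W_2^2(\mu,\nu)+s(\mu)^2-2R(\mu)+2\tau[E(\nu)-E(\mu)] . \]
Average each display with its image under $\mu\leftrightarrow\nu$. The energies cancel,
leaving (\ref{after}) and (\ref{before}) respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $s(\mu)$ and $s(\nu)$ are finite, the sum of (\ref{after}) and (\ref{before}) is
\[ \Lambda_\tau(\mu_\tau,\nu_\tau)-\Lambda_\tau(\mu,\nu)
\leq-R(\mu)-R(\nu)-\lambda\tau\big[W_2^2(\mu_\tau,\nu_\tau)+M_\tau(\mu,\nu)\big], \]
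which is (\ref{contr}). Otherwise both sides of (\ref{contr}) equal $-\infty$, because
$\Lambda_\tau(\mu_\tau,\nu_\tau)<\infty$ by (\ref{new}).
\end{proof}

\begin{remark}[Metric spaces]\label{metric}
Let $E$ be a proper functional on a metric space with distance $\dist$, satisfying
\cite[Assumption 4.0.1]{AGS}. This means that for all $\omega,\rho,\sigma\in D(E)$ there
is a curve $\gamma_t$ from $\rho$ to $\sigma$ along which (\ref{chord}) holds, with
$\dist$ in place of $W_2$, for every $\tau>0$ with $\lambda\tau>-1$. Taking $\rho=\omega$
and letting $\tau\to0$ gives $\dist^2(\omega,\gamma_t)\leq t^2\dist^2(\omega,\sigma)$. So
all of Lemma~\ref{chordlem} is available for bases in $D(E)$. These are the only bases
used when $s(\mu)$ and $s(\nu)$ are finite, and the remaining case uses only (\ref{new}),
which needs no convexity. Hence the proof of Theorem~\ref{main} applies unchanged
whenever the proximal points exist. If the space is complete and $E$ is coercive and
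lower semicontinuous, they exist for $\omega\in D(E)$ by the proof of
Proposition~\ref{exist}, with $\rho=\omega$ in its first step. They exist on all of
$\overline{D(E)}$ by \cite[Theorem 4.1.2(i)]{AGS}; at the additional points the slope is
infinite.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{rate}]
The first inequality in (\ref{sandwich}) is (\ref{after}). The second is trivial if a
slope is infinite. Otherwise it follows from (\ref{before}), since, with
$a=W_2(\mu,\mu_\tau)$,
\[ \tfrac12s(\mu)^2-R(\mu)=s(\mu)a-\tfrac k2a^2\leq\tfrac{1}{2k}s(\mu)^2 . \]
The bound for $\Lambda^*_\tau$ is contained in (\ref{sandwich}), and two applications of
(\ref{sandwich}) give
$M_\tau(\mu_\tau,\nu_\tau)\leq k^{-1}\Lambda^*_\tau(\mu_\tau,\nu_\tau)\leq k^{-2}M_\tau(\mu,\nu)$.
Finally, for $\lambda>0$,
\[ \Lambda_\tau(\mu,\nu)=\Lambda^*_\tau(\mu,\nu)
+\tfrac{\lambda\tau}{2}\big[\Lambda^*_\tau(\mu,\mu)+\Lambda^*_\tau(\nu,\nu)\big], \]
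and a step multiplies each term on the right by at most $k^{-2}$. For $\lambda=0$ we have
$\Lambda_\tau=\Lambda^*_\tau$. This proves (\ref{geom}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Choose $X,Y,Z$ and $\gamma_t$ as in (\ref{cagg}), with base $\mu$ and endpoints $\sigma$
and $\mu_\tau$. The pair $(X,Y)$ is optimal, so $\mu_t:=\law((1-t)Y+tX)$ is a geodesic
from $\sigma$ to $\mu$. Also $W_2(\mu_t,\gamma_t)\leq t\|X-Z\|$. Using $\gamma_t$ as a
competitor, and then (\ref{cagg}) and $t^2=t-t(1-t)$, we obtain
\begin{align*}
2\tau E_\tau(\mu_t)&\leq t^2\|X-Z\|^2+2\tau E(\gamma_t)\\
&\leq2\tau\big[(1-t)E(\sigma)+tE_\tau(\mu)\big]
-t(1-t)\big[\|X-Z\|^2+\lambda\tau\|Y-Z\|^2\big].
\end{align*}
The last bracket is at least $\frac{\lambda\tau}{k}W_2^2(\sigma,\mu)$, by the identity
\begin{equation}\label{square}
\|u\|^2+\lambda\tau\|v\|^2=\frac{\lambda\tau}{k}\|u-v\|^2+\frac1k\|u+\lambda\tau v\|^2
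\end{equation}
with $u=X-Z$ and $v=Y-Z$.
\end{proof}

\section{An Example and an Application}

\subsection{Both Halves of Theorem \ref{cross} are Sharp}

We use the example of \cite[Section 4.1]{CC}. Take $\mu_0=\delta_0$ and
\[ E(\mu)=\frac\lambda2\int|x|^2\,d\mu=\frac\lambda2W_2^2(\mu,\delta_0). \]
This functional is continuous and coercive, and it satisfies (\ref{cagg}) with equality.

\begin{prop}
For this functional, equality holds in (\ref{contr}), (\ref{after}), (\ref{before}),
(\ref{sandwich}), and (\ref{geom}).
\end{prop}

\begin{proof}
With $u=X-Y$ and $v=-Y$, identity (\ref{square}) reads
\[ \|X-Y\|^2+\lambda\tau\|Y\|^2=\frac{\lambda\tau}{k}\|X\|^2+\frac1k\|X-kY\|^2 . \]
Hence the proximal map is the dilation $\law(X)\mapsto\law(X/k)$. The slope at $\mu$ is
$|\lambda|W_2(\mu,\delta_0)$: the triangle inequality gives the upper bound, and
dilations of $\mu$ attain it. So a step divides distances and slopes by $k$, and it
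divides $\Lambda_\tau$ and $\Lambda^*_\tau$ by $k^2$. The two ends of (\ref{sandwich})
therefore agree. This forces equality in (\ref{after}) and (\ref{before}), and so in their
sum (\ref{contr}).
\end{proof}

\subsection{Discrete Gradient Flows with Arbitrary Initial Data}

Let $\mu^{(n)}$ and $\nu^{(n)}$ be obtained from $\mu$ and $\nu$ by $n$ applications of
the proximal map. Unlike $\Lambda_\tau$, the cross distance is always finite. Apply the
first inequality in (\ref{sandwich}) to the first step and the contraction of
$\Lambda^*_\tau$ to the remaining ones. This gives
\[ W_2^2\big(\mu^{(n)},\nu^{(n)}\big)\leq(1+\lambda\tau)^{1-2n}\,M_\tau(\mu,\nu),
\qquad n\geq1 . \]
Thus, for $\lambda>0$ and any step size, two discrete gradient flows approach each other
at the rate $(1+\lambda\tau)^{-n}$, even if their initial energies or slopes are
infinite. The example above shows that this rate cannot be improved.

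\end{document}
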